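\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Mov}{Mov}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\id}{id}

\begin{document}

\title[On the geography of Lagrangian surfaces]{On the geography of
Lagrangian surfaces in hyperk\"ahler fourfolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every smooth surface is Lagrangian in its cotangent bundle. We study
which Chern numbers are possible when the ambient space is a compact
hyperk\"ahler fourfold of one of the two known types. We prove that
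the plane is the only smooth Lagrangian surface whose signature $\tau$
is positive, and that $\tau<0$ for surfaces of general type. This
excludes all quotients of the ball or of the bidisk, and all Kodaira
fibrations. In a fourfold of $K3^{[2]}$ type, the Euler number of a
non-ruled Lagrangian surface satisfies the sharp inequality
$e\leq3\tau^{2}$. Under a positivity assumption, for instance when the
cotangent bundle is nef, we also obtain $\tau^{2}\leq42e$.
\end{abstract}

\maketitle

\section{Introduction}

Two deformation types of compact hyperk\"ahler fourfolds are known,
the $K3^{[2]}$ type and the generalized Kummer type \cite{Beauville83}.
A surface $S$ in such a fourfold $M$ is Lagrangian if the symplectic
form vanishes on it. Throughout, surfaces are smooth, compact and
connected. By a theorem of Voisin \cite{Voisin}, the deformations of $M$
to which $S$ extends form a smooth germ whose codimension is
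\[
n=\operatorname{rank}\left(H^{2}(M,\QQ)\to H^{2}(S,\QQ)\right).
\]

A basic problem is to decide which surfaces occur; for blow-ups of the
plane, it is raised in \cite[Problem 17]{Report}. Its numerical part
asks for the possible values of $K_{S}^{2}$ and of the Euler number
$e=c_{2}(S)$, or equivalently of $e$ and of the signature
\[
\tau=\tfrac{1}{3}(K_{S}^{2}-2e)=K_{S}^{2}-8\chi(\OO_{S}).
\]

The earlier results that we know concern special surfaces. Hassett and
Tschinkel \cite{HT1}, \cite{HT2} determined the classes of Lagrangian
planes. The case $n=1$ is closely related to the atomic Lagrangians of
Beckmann \cite{Beckmann}. Beauville \cite{Beauville11} computed the
Chern numbers of the fixed locus of an antisymplectic involution, and
Ottem \cite{Ottem} studied the positivity of $c_{2}(M)$ on the variety
of lines of a very general cubic fourfold. For Lagrangian surfaces
relative to an abelian fourfold, Barja, Naranjo and Pirola \cite{BNP}
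studied the inequality $\tau\geq0$.

In this paper we determine the sign of the signature in the
hyperk\"ahler case, where it is the opposite one. Here ``ruled'' means
birationally ruled.

\begin{thm}\label{thm:main}
Let $S$ be a Lagrangian surface in a compact hyperk\"ahler fourfold $M$
of $K3^{[2]}$ type or of generalized Kummer type.
\begin{itemize}
\item[i)] One has $\tau\leq0$, unless $S\simeq\PP^{2}$. If $S$ is of
general type, then $\tau<0$.
\item[ii)] If $M$ is of $K3^{[2]}$ type and $S$ is not ruled, then
\[
e\leq3\tau^{2}.
\]
For $S$ of general type, equality holds if and only if $n=1$.
\end{itemize}
\end{thm}

Both inequalities are sharp. The smooth fibers of a Lagrangian fibration
have $\tau=0$, and the Fano surface of a cubic threefold has
$e=3\tau^{2}$. Several classical families are ruled out:

\begin{cor}\label{cor:excluded}
A fourfold of $K3^{[2]}$ type or of generalized Kummer type contains no
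Lagrangian surface which is a Kodaira fibration, or whose universal
cover is the ball or the bidisk. In particular it contains no Lagrangian
product of two curves of genus $\geq2$.
\end{cor}

We then study the opposite inequality. Let $q$ denote the
Beauville--Bogomolov form, extended in the usual way to classes of
curves.

\begin{thm}\label{thm:upper}
Let $S$ be a non-ruled Lagrangian surface in a projective hyperk\"ahler
fourfold $M$. Suppose that one of the following conditions holds:\\
a) the cotangent bundle of $S$ is nef,\\
b) every irreducible curve $C\subset S$ with $C^{2}<0$ satisfies
$q(C)\geq0$,\\
c) the fourfold $M$ contains no surface isomorphic to $\PP^{2}$.\\
Then
\[
\begin{array}{rl}
(25-n)\,\tau^{2}\leq8ne & \text{if }M\text{ is of }K3^{[2]}\text{ type},\\[2pt]
(9-n)\,\tau^{2}\leq24ne & \text{if }M\text{ is of generalized Kummer type}.
\end{array}
\]
In particular $\tau^{2}\leq42e$ in the first case and $\tau^{2}\leq30e$
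in the second.
\end{thm}

The first inequality is an equality for the Fano surface ($n=1$) and for
a general Enriques surface ($n=10$). It can fail when none of a), b), c)
holds, see Section \ref{subsec:sym}. We do not know whether some bound
$\tau^{2}\leq Ce$ holds for all non-ruled Lagrangian surfaces. Together,
the two theorems confine the Chern numbers to a narrow region below the
line $K_{S}^{2}=8\chi(\OO_{S})$:

\begin{cor}\label{cor:band}
Let $S$ be a surface of general type with nef cotangent bundle, which is
Lagrangian in a projective fourfold of $K3^{[2]}$ type. Then
\[
\sqrt{e/3}\leq8\chi(\OO_{S})-K_{S}^{2}\leq\sqrt{42e}.
\]
For each $\varepsilon>0$, such surfaces with
$K_{S}^{2}\leq(2-\varepsilon)e$ belong to finitely many deformation
types.
\end{cor}

Symmetric squares of curves on K3 surfaces give examples with
arbitrarily large $e$.

As in \cite{HT1}, \cite{HT2} and \cite{OGrady}, we compare the class of
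$S$ with $\Sym^{2}H^{2}(M)$. We view this class as a self-adjoint
operator $T$ on the N\'eron--Severi space, so that $\tau$ and $e$ are
governed by the traces of $T$ and $T^{2}$. Since the form is indefinite,
the eigenvalues of $T$ need not be positive, or even real. Theorem
\ref{thm:main} comes from the Hodge Index Theorem on $S$, combined with
Miyaoka's semipositivity theorem applied to the normal bundle. Theorem
\ref{thm:upper} comes from an eigenvector of $T$ in the movable cone.
The last section contains examples, whose invariants are collected in
the Appendix.

\section{Preliminaries}

\subsection{The cohomology of the known hyperk\"ahler fourfolds}

Let $V=H^{2}(M,\RR)$ and $b=\dim V$. There are constants $c,\kappa$ such
that, for $x,y,u,w\in V$,
\begin{equation}\label{eq:fujiki}
\begin{gathered}
\int_{M}xyuw=c\,\bigl(q(x,y)q(u,w)+q(x,u)q(y,w)+q(x,w)q(y,u)\bigr),\\
\int_{M}c_{2}(M)xy=\kappa\,q(x,y).
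\end{gathered}
\end{equation}
The values are as follows (see \cite{OGrady}, \cite{HT2}):
\[
\begin{array}{|c|c|c|c|c|}
\hline
 & b & c & \kappa & \int_{M}c_{2}(M)^{2}\\
\hline
K3^{[2]}\text{ type} & 23 & 1 & 30 & 828\\
\hline
\text{Kummer type} & 7 & 3 & 54 & 756\\
\hline
\end{array}
\]
The cup product embeds $\Sym^{2}V$ in $H^{4}(M,\RR)$, and these two
spaces are equal for the $K3^{[2]}$ type. To a class $z\in H^{4}(M,\RR)$
we associate the self-adjoint operator $T_{z}$ of $(V,q)$ defined by
\[
q(T_{z}x,y)=\int_{M}zxy.
\]

\begin{prop}\label{prop:H4}
Let $z$ be a real class of type $(2,2)$. Then
\begin{equation}\label{eq:square}
\int_{M}z^{2}\geq\frac{1}{2c}
\left(\tr(T_{z}^{2})-\frac{(\tr T_{z})^{2}}{b+2}\right),
\end{equation}
with equality if and only if $z\in\Sym^{2}V$. Moreover
\begin{equation}\label{eq:c2}
\int_{M}c_{2}(M)z=\frac{\kappa}{c(b+2)}\tr T_{z}.
\end{equation}
\end{prop}

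\begin{proof}
We identify $\Sym^{2}V$ with the space of self-adjoint operators by
sending $xy$ to $u\mapsto\frac{1}{2}(q(x,u)y+q(y,u)x)$. For
$U\in\Sym^{2}V$, the definition of $T_{z}$ and equation
\eqref{eq:fujiki} give
\[
\int_{M}zU=\tr(T_{z}U),\qquad T_{U}=c\,\bigl((\tr U)\id+2U\bigr).
\]
Hence there is a unique $U$ such that $T_{U}=T_{z}$, namely
\begin{equation}\label{eq:U}
U=\frac{1}{2c}\left(T_{z}-\frac{\tr T_{z}}{b+2}\id\right).
\end{equation}
Thus $H^{4}(M,\RR)$ is the direct sum of the Hodge structure $\Sym^{2}V$
and of its orthogonal complement, and $z_{0}=z-U$ is a class of type
$(2,2)$ in that complement. If $\omega$ is a K\"ahler class, then
$\int_{M}z_{0}\omega x=0$ for all $x\in V$, so $z_{0}$ is primitive. By
the Hodge--Riemann relations $\int_{M}z_{0}^{2}\geq0$, with equality
only if $z_{0}=0$. The first assertion follows, since
\[
\int_{M}z^{2}=\tr(T_{z}U)+\int_{M}z_{0}^{2}.
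\]

For $z=c_{2}(M)$ one has $T_{z}=\kappa\id$. The right-hand side of
\eqref{eq:square} is then $\kappa^{2}b/(c(b+2))$, which is $828$ or
$756$ according to the type. So equality holds, and by \eqref{eq:U} the
class $c_{2}(M)$ is the element $\frac{\kappa}{c(b+2)}\id$ of
$\Sym^{2}V$. This gives \eqref{eq:c2}.
\end{proof}

\subsection{N\'eron--Severi space and cones of divisors}

Suppose that $M$ is projective, of Picard number $\rho\leq b-2$. The
form $q$ has signature $(1,\rho-1)$ on $\NS(M)_{\RR}$. The positive cone
is the component of $\{q>0\}$ that contains the ample classes. We denote
by $\Mov(M)$ the closed convex cone generated by the classes of the
linear systems without fixed components. We will use the following
results.

\begin{thm}\label{thm:cones}
a) (Boucksom \cite{Boucksom}, Huybrechts \cite{Huybrechts}; see also
\cite{HT1}.) A class $x\in\NS(M)_{\RR}$ lies in $\Mov(M)$ if and only if
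$q(x,D)\geq0$ for every effective divisor $D$. The cone $\Mov(M)$ is
contained in the closure of the positive cone.\\
b) (Wierzba and Wi\'sniewski \cite{WW}.) The exceptional locus of a
small contraction of $M$ is a union of planes. Hence, by the Cone
Theorem, every class in $\Mov(M)$ is nef if $M$ contains no plane.\\
c) (Matsushita \cite{Matsushita}, building on work of Bayer--Macr\`i,
Markman and Yoshioka.) If $M$ is of one of the two known types, a
non-zero integral class $x\in\Mov(M)$ with $q(x)=0$ defines a rational
Lagrangian fibration. In particular $\dim|kx|\geq1$ for some $k>0$.
\end{thm}

\subsection{Slopes of the cotangent bundle of a surface}

Let $S$ be a projective surface and let $H$ be an ample class on $S$.
For a vector bundle $F$, let $\mu_{\min}^{H}(F)$ be the smallest
$H$-slope of a non-zero torsion-free quotient of $F$. In characteristic
zero, tensor products of semistable sheaves are semistable modulo
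torsion (see \cite[Chapter 3]{HL}), so that
\begin{equation}\label{eq:sym}
\mu_{\min}^{H}(\Sym^{m}F)=m\,\mu_{\min}^{H}(F).
\end{equation}

\begin{prop}\label{prop:miyaoka}
If $S$ is not ruled, then $\mu_{\min}^{H}(\Omega_{S})\geq0$ for every
ample class $H$. If $S$ is of general type, the inequality is strict.
\end{prop}

\begin{proof}
The first assertion is Miyaoka's generic semipositivity theorem
\cite{Miyaoka}. The second is a well-known consequence, whose proof we
recall. Suppose that $S$ is of general type and that
$\mu_{\min}^{H}(\Omega_{S})=0$. Since $K_{S}H>0$, there is a
torsion-free quotient $Q$ of $\Omega_{S}$ of rank one with
$c_{1}(Q)H=0$. By the first assertion, $c_{1}(Q)$ is non-negative on the
ample cone. As it vanishes at the interior point $H$, it is numerically
trivial. The kernel of $\Omega_{S}\to Q$ is then an invertible sheaf
numerically equivalent to $K_{S}$, hence big. But by Bogomolov
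\cite{Bogomolov}, an invertible subsheaf of $\Omega_{S}$ has Iitaka
dimension at most one.
\end{proof}

\subsection{The operator of a Lagrangian surface}\label{subsec:operator}

Let $i:S\hookrightarrow M$ be a Lagrangian surface. We write $x_{S}$ for
$i^{*}x$ and $T$ for $T_{[S]}$, so that
\[
q(Tx,y)=x_{S}\,y_{S}.
\]
After identifying $H_{2}(M,\QQ)$ with $H^{2}(M,\QQ)$ by means of $q$,
one has $T=i_{*}i^{*}$. The image of $i_{*}$ is the orthogonal
complement of $\ker i^{*}$. It is a rational subspace of dimension $n$
which is orthogonal to the symplectic form, hence it lies in
$\NS(M)_{\QQ}$. Therefore
\begin{equation}\label{eq:rank}
\operatorname{rank}T\leq n\leq b-2,
\end{equation}
and the traces of $T$ and $T^{2}$ can be computed on $\NS(M)_{\RR}$.
Moreover $i^{*}$ vanishes on $\NS(M)^{\perp}$. So if $M$ is projective,
$n$ is also the rank of $i^{*}$ on $\NS(M)_{\QQ}$.

The symplectic form identifies the normal bundle of $S$ with
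$\Omega_{S}$. Thus
\[
\int_{M}[S]^{2}=e,\qquad\int_{S}c_{2}(M)=2e-K_{S}^{2}=-3\tau,
\]
and Proposition \ref{prop:H4} gives:

\begin{prop}\label{prop:traces}
Let $t=\tr T$. If $M$ is of $K3^{[2]}$ type, then
\[
t=-\frac{5}{2}\tau,\qquad
e=\frac{1}{2}\left(\tr(T^{2})-\frac{t^{2}}{25}\right).
\]
If $M$ is of generalized Kummer type, then
\[
t=-\frac{3}{2}\tau,\qquad
e\geq\frac{1}{6}\left(\tr(T^{2})-\frac{t^{2}}{9}\right).
\]
\end{prop}

\section{The sign of the signature and the inequality $e\leq3\tau^{2}$}

In this section we prove Theorem \ref{thm:main}.

\subsection{Reduction to non-ruled surfaces in projective fourfolds}

Let $\sigma$ be the symplectic form. The positive plane spanned by the
real and imaginary parts of $\sigma$ lies in the subspace $\ker i^{*}$
of $V$, which is defined over $\QQ$. It is therefore a limit of rational
positive planes contained in $\ker i^{*}$. By the local Torelli Theorem
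\cite{Beauville83}, these are the periods of small deformations $M'$ of
$M$. The space $H^{1,1}(M')$ is defined over $\QQ$, so $M'$ is
projective.

By \cite{Voisin}, the surface $S$ extends as a Lagrangian surface to
every small deformation whose period lies in $\ker i^{*}$. The numbers
$e,\tau,n$ and the Kodaira dimension are deformation invariants, and so
is the property of being isomorphic to $\PP^{2}$. We may thus suppose
that $M$ is projective.

A ruled surface other than $\PP^{2}$ has $p_{g}=0$ and $b_{2}\geq2$,
hence $\tau=2-b_{2}\leq0$. From now on, we suppose that $S$ is not
ruled.

\subsection{Restriction of effective divisors}

The next result also applies to the divisors that contain $S$.

\begin{prop}\label{prop:restriction}
Let $D$ be an effective divisor on $M$ and let $H$ be an ample class on
$S$. Then
\[
D_{S}H\geq\mult_{S}(D)\,\mu_{\min}^{H}(\Omega_{S})\geq0.
\]
In particular the class $D_{S}$ is pseudo-effective.
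\end{prop}

\begin{proof}
Let $m=\mult_{S}(D)\geq0$ and let $I$ be the ideal sheaf of $S$. An
equation of $D$ gives a non-zero section of
$(I^{m}/I^{m+1})\otimes\OO_{M}(D)$. Since the normal bundle is
$\Omega_{S}$, the bundle $I^{m}/I^{m+1}$ is dual to
$\Sym^{m}\Omega_{S}$. We obtain a non-zero homomorphism
\[
\Sym^{m}\Omega_{S}\longrightarrow\OO_{M}(D)|_{S}.
\]
Its image is a torsion-free quotient of rank one and of degree at most
$D_{S}H$. We conclude by \eqref{eq:sym} and Proposition
\ref{prop:miyaoka}.
\end{proof}

Let us fix an ample divisor $h$ on $M$, and let us define
\[
v=Th\in\NS(M)_{\QQ},\qquad\lambda=q(v,h)=h_{S}^{2}>0.
\]

\begin{prop}\label{prop:v}
One has $q(v)\geq0$. If $S$ is of general type, then $q(v)>0$.
\end{prop}

\begin{proof}
For every effective divisor $D$, Proposition \ref{prop:restriction}
gives $q(v,D)=D_{S}h_{S}\geq0$. By Theorem \ref{thm:cones} a), the class
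$v$ lies in $\Mov(M)$ and $q(v)\geq0$.

Suppose that $S$ is of general type and that $q(v)=0$. The class $v$ is
non-zero because $\lambda>0$. By Theorem \ref{thm:cones} c), for some
$k>0$ there is a divisor $D\in|kv|$ passing through a point of $S$. It
satisfies
\[
D_{S}h_{S}=kq(v)=0.
\]
If $D$ did not contain $S$, it would cut on $S$ a non-empty curve, which
would have positive degree. Thus $\mult_{S}(D)\geq1$. Then Propositions
\ref{prop:miyaoka} and \ref{prop:restriction} give $D_{S}h_{S}>0$, a
contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Let $R$ be the self-adjoint operator of $\NS(M)_{\RR}$ defined by
\begin{equation}\label{eq:R}
Tx=\frac{q(v,x)}{\lambda}\,v+Rx.
\end{equation}
By the Hodge Index Theorem on $S$,
\begin{equation}\label{eq:hodge}
q(Rx,x)=x_{S}^{2}-\frac{(x_{S}h_{S})^{2}}{h_{S}^{2}}\leq0,
\end{equation}
with equality if and only if $x_{S}$ is proportional to $h_{S}$. In
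particular $R=0$ if and only if $n=1$.

One has $Rh=0$, so $R$ preserves $h^{\perp}$, on which $q$ is negative
definite. Hence $R$ is diagonalizable over $\RR$, and by
\eqref{eq:hodge} its eigenvalues $r_{1},\dots,r_{\rho-1}$ on $h^{\perp}$
are non-negative. Let $a=q(v)/\lambda$. From \eqref{eq:R} we get
\begin{equation}\label{eq:twotraces}
t=a+\sum_{j}r_{j},\qquad
\tr(T^{2})=a^{2}+\sum_{j}r_{j}^{2}+\frac{2}{\lambda}\,q(Rv,v).
\end{equation}
By Proposition \ref{prop:v}, one has $a\geq0$, and $a>0$ if $S$ is of
general type. The same therefore holds for $t$. By Proposition
\ref{prop:traces}, the signature is a negative multiple of $t$. This
proves i).

Equations \eqref{eq:hodge} and \eqref{eq:twotraces} also give
\begin{equation}\label{eq:difference}
t^{2}-\tr(T^{2})=2a\sum_{j}r_{j}+2\sum_{j<k}r_{j}r_{k}
-\frac{2}{\lambda}\,q(Rv,v)\geq0.
\end{equation}
If $M$ is of $K3^{[2]}$ type, then $3\tau^{2}=\frac{12}{25}t^{2}$, and
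Proposition \ref{prop:traces} gives
\[
3\tau^{2}-e=\tfrac{1}{2}\left(t^{2}-\tr(T^{2})\right)\geq0.
\]
When $a>0$, the three non-negative terms in \eqref{eq:difference} all
vanish if and only if $R=0$, that is if and only if $n=1$. This proves
ii). \qed

\begin{proof}[Proof of Corollary \ref{cor:excluded}]
All these surfaces are of general type. By Hirzebruch proportionality, a
quotient of the ball has $K_{S}^{2}=3e$ and a quotient of the bidisk has
$K_{S}^{2}=2e$. A Kodaira fibration has positive signature
\cite[V.14]{BHPV}. In each case $\tau\geq0$, which contradicts Theorem
\ref{thm:main} i).
\end{proof}

\section{The upper bound for $\tau^{2}$}

In this section, $M$ and $S$ are as in Theorem \ref{thm:upper}.

\subsection{Invariance of the movable cone}

\begin{prop}\label{prop:invariant}
Under each of the conditions a), b), c), the operator $T$ maps $\Mov(M)$
into itself.
\end{prop}

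\begin{proof}
Let $x\in\Mov(M)$ and let $D$ be an effective divisor. By Theorem
\ref{thm:cones} a), we have to show that
\[
q(Tx,D)=x_{S}D_{S}\geq0.
\]

Suppose that a) holds. By linearity and continuity, we may assume that
$x$ is the class of a linear system without fixed components. A general
member meets $D$ properly, so $x\cdot D$ is the class of an effective
cycle of dimension two. By a theorem of Fulton and Lazarsfeld (see
\cite[Sections 8.2 and 8.4]{Lazarsfeld}), a submanifold with nef normal
bundle has non-negative intersection number with every subvariety of
complementary dimension. The normal bundle of $S$ is $\Omega_{S}$, hence
$x_{S}D_{S}\geq0$.

For the two other conditions it is enough to prove that $x_{S}$ is nef,
since $D_{S}$ is pseudo-effective by Proposition \ref{prop:restriction}.
Under c), this follows from Theorem \ref{thm:cones} b).

Suppose that b) holds. The class $x$ is a limit of effective classes, so
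$x_{S}$ is pseudo-effective by Proposition \ref{prop:restriction}. It is
therefore non-negative on the irreducible curves $C$ with $C^{2}\geq0$.
If $C^{2}<0$, the class of $C$ in $\NS(M)_{\RR}$ has $q(C)\geq0$ and has
positive degree, so it lies in the closure of the positive cone. The
same is true of $x$, hence $x_{S}C=q(x,C)\geq0$.
\end{proof}

\begin{prop}\label{prop:real}
All the eigenvalues of $T$ on $\NS(M)_{\RR}$ are real.
\end{prop}

\begin{proof}
The cone $\Mov(M)$ is closed and convex, has non-empty interior and
contains no line. By the Perron--Frobenius theorem for cones
\cite{Birkhoff}, a linear map that preserves such a cone has an
eigenvector in it. Let $u\in\Mov(M)$ be an eigenvector of $T$. Then
$q(u)\geq0$, and $T$ preserves $u^{\perp}$ because it is self-adjoint.

If $q(u)>0$, the form is negative definite on $u^{\perp}$, and the
result follows from the spectral theorem. If $q(u)=0$, then $T$
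preserves the flag
\[
\RR u\subset u^{\perp}\subset\NS(M)_{\RR}.
\]
The first and last graded pieces have dimension one. On the middle piece
$u^{\perp}/\RR u$, the operator is self-adjoint for a negative definite
form. So the eigenvalues are real in this case as well.
\end{proof}

\subsection{Proof of Theorem \ref{thm:upper}}

By \eqref{eq:rank}, the operator $T$ has at most $n$ non-zero
eigenvalues, counted with multiplicity. They are real, so the
Cauchy--Schwarz inequality gives $\tr(T^{2})\geq t^{2}/n$. We now apply
Proposition \ref{prop:traces}. For the $K3^{[2]}$ type,
\[
e\geq\frac{1}{2}\left(\frac{1}{n}-\frac{1}{25}\right)\frac{25}{4}\tau^{2}
=\frac{25-n}{8n}\,\tau^{2}.
\]
For the generalized Kummer type,
\[
e\geq\frac{1}{6}\left(\frac{1}{n}-\frac{1}{9}\right)\frac{9}{4}\tau^{2}
=\frac{9-n}{24n}\,\tau^{2}.
\]
By \eqref{eq:rank}, one has $n\leq21$ in the first case and $n\leq5$ in
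the second. This gives $\tau^{2}\leq42e$ and $\tau^{2}\leq30e$
respectively. \qed

\begin{proof}[Proof of Corollary \ref{cor:band}]
The two inequalities follow from Theorems \ref{thm:main} and
\ref{thm:upper}, since $8\chi(\OO_{S})-K_{S}^{2}=-\tau>0$. If
$K_{S}^{2}\leq(2-\varepsilon)e$, then
\[
\varepsilon e\leq-3\tau\leq3\sqrt{42e},
\]
so that $e\leq378/\varepsilon^{2}$ and $K_{S}^{2}$ is bounded. A surface
with nef cotangent bundle is minimal, and the minimal surfaces of
general type with bounded Chern numbers belong to finitely many
deformation types \cite{Gieseker}.
\end{proof}

\section{Examples of surfaces}

\subsection{Surfaces with $n=1$}

A smooth fiber of a Lagrangian fibration is an abelian surface. It has
$\tau=0$, so the first inequality in Theorem \ref{thm:main} i) cannot be
made strict, even for non-ruled surfaces.

The lines on a smooth hyperplane section of a smooth cubic fourfold form
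a Lagrangian surface in the variety of lines \cite{Voisin}. This is the
Fano surface of a cubic threefold, for which
\[
K_{S}^{2}=45,\qquad e=27,\qquad\tau=-3.
\]
Its cotangent bundle is globally generated. The fixed surface of the
covering involution of a general double EPW sextic has, by
\cite{Beauville11},
\[
K_{S}^{2}=360,\qquad e=192,\qquad\tau=-8.
\]
Both surfaces are of general type and satisfy $e=3\tau^{2}$.

\subsection{Symmetric squares of curves}\label{subsec:sym}

Let $C$ be a smooth curve of genus $g\geq2$ on a K3 surface $X$. The
surface $S=C^{(2)}$ is Lagrangian in $X^{[2]}$, and
\[
K_{S}^{2}=(g-1)(4g-9),\qquad e=(g-1)(2g-3),\qquad\tau=1-g.
\]
The classes coming from $X$ restrict to multiples of the ample curve
$p+C$. The exceptional divisor of $X^{[2]}$ restricts to the diagonal,
whose square is $4-4g<0$. Thus $n=2$.

If $C$ is not hyperelliptic, then $S$ embeds in the Jacobian of $C$, so
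$\Omega_{S}$ is nef. Such curves exist on K3 surfaces for every
$g\geq3$, and $\tau^{2}/e$ tends to $\frac{1}{2}$ with $g$. The exponent
$2$ in Theorems \ref{thm:main} and \ref{thm:upper} is therefore optimal.

If $g=2$, then $S$ is the blow-up of an abelian surface at a point, and
\[
(25-n)\tau^{2}=23>16=8ne.
\]
So the conditions a), b), c) cannot simply be removed from Theorem
\ref{thm:upper}. Here $t=\frac{5}{2}$ and $\tr(T^{2})=\frac{9}{4}$, and
the two non-zero eigenvalues of $T$ are not real.

\subsection{Enriques surfaces}

Let $\pi:X\to S$ be the K3 cover of an Enriques surface. The fibers of
$\pi$ define an embedding of $S$ in $X^{[2]}$, which is Lagrangian since
$p_{g}(S)=0$. On $H^{2}(X,\QQ)$ the restriction map is $\pi_{*}$, so
$n=10$. One has $e=12$ and $\tau=-8$, hence
\[
(25-n)\tau^{2}=960=8ne.
\]
A general Enriques surface contains no curve of negative square. It
satisfies condition b) and realizes the equality in Theorem
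\ref{thm:upper}.

\subsection{Rational surfaces}

Let $A_{1},A_{2}$ be disjoint $(-2)$-curves on a K3 surface $X$. The
plane $A_{1}^{(2)}$ and the quadric $A_{1}\times A_{2}$ are Lagrangian
in $X^{[2]}$. The first has $\tau=1$, and the second has $e=4$ and
$\tau=0$. This shows that exceptions are needed in both parts of Theorem
\ref{thm:main}.

\section{Appendix}

The table lists the invariants of the above surfaces, all taken in
fourfolds of $K3^{[2]}$ type.

\begin{center}
\begin{tabular}{|c|c|c|c|c|}
\hline
$S$ & $K_{S}^{2}$ & $e$ & $\tau$ & $n$\\
\hline
plane & $9$ & $3$ & $1$ & $1$\\
\hline
quadric & $8$ & $4$ & $0$ & $2$\\
\hline
abelian surface & $0$ & $0$ & $0$ & $1$\\
\hline
Enriques surface & $0$ & $12$ & $-8$ & $10$\\
\hline
Fano surface & $45$ & $27$ & $-3$ & $1$\\
\hline
EPW fixed surface & $360$ & $192$ & $-8$ & $1$\\
\hline
$C^{(2)}$, $g\geq2$ & $(g-1)(4g-9)$ & $(g-1)(2g-3)$ & $1-g$ & $2$\\
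\hline
\end{tabular}
\end{center}

\end{document}
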